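\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{note}{Note}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title[A short proof of the Ballantine--Orellana rule]
{A Short Proof of the Ballantine--Orellana Rule for the Kronecker Product
$s_{(n-p,p)}\ast s_{\lambda}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ballantine and Orellana proved that Kronecker tableaux count the coefficients of
$s_{(n-p,p)}\ast s_\lambda$ when $\lambda_1\geq 2p-1$ or $\ell(\lambda)\geq 2p-1$.
We obtain their theorem by summing a geometric series. The tableaux involved are
pairs of interlacing chains that start at a common partition $\alpha$. When the
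rest of the chains is held fixed, $\alpha_1$ runs over an interval, and the
Kronecker tableaux are the left endpoints. The right endpoints give the exact
error of the rule for arbitrary $\lambda$ and show that the bound $2p-1$ is sharp.
\end{abstract}

\maketitle

\section*{Introduction}

For partitions $\lambda,\mu,\nu$ of $n$, the \emph{Kronecker coefficient}
$g_{\mu,\lambda,\nu}$ is the multiplicity of the irreducible character $\chi^\nu$
of $S_n$ in the pointwise product $\chi^\mu\chi^\lambda$. These numbers are the
structure constants of the \emph{Kronecker product} of Schur functions,
\[
s_\mu\ast s_\lambda=\sum_{\nu\vdash n}g_{\mu,\lambda,\nu}\,s_\nu .
\]

Finding a positive rule for all of them is an open problem. Remmel and Whitehead
\cite{RW} and Rosas \cite{Ro} treated products of two two-row shapes, and Blasiak
\cite{Bl} settled the case of one hook. For $\mu=(n-p,p)$, Ballantine and Orellana
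\cite[Theorem~3.2]{BO} gave a rule in terms of \emph{Kronecker tableaux}, valid
when $\lambda$ has a row or a column of length at least $2p-1$. Harman and Wilson
\cite[Section~5.2]{HW} later related these tableaux to a partial
$\mathfrak{gl}_2$-crystal. Recently Lauda and Panova \cite{LP} found a rule for
two-row $\mu$ and unrestricted $\lambda$. It counts different objects, marked
forests, and rests on the theory of rigged configurations.

Our aim is a simpler proof of the theorem of Ballantine and Orellana. The only
earlier proof we know is theirs. It uses the Jacobi--Trudi identity and the
Garsia--Remmel formula \cite{GR} to write the product as a difference of two sums,
pairs off the summands, and proves a Schur positivity theorem for each pair. It
then identifies the surviving tableaux through a bijection, which must respect
the column and lattice conditions in both directions.

We need no pairing, positivity theorem or case analysis. We record a tableau by
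two interlacing chains that start at its inner shape $\alpha$. The part $\alpha_1$
can then be varied without disturbing any later member of either chain, so it
ranges over an interval. The three alternatives in the definition of a Kronecker
tableau become a single equation, which places $\alpha_1$ at the left end of this
interval. Summing over the intervals gives one polynomial identity, valid for all
$\lambda$ and $p$. The hypothesis on $\lambda$ enters only at the end, to bound an
exponent.

The underlying cancellation is that of Ballantine and Orellana: one step along an
interval is their map, which trades a $1$ in the first row for a box of $\alpha$,
and our bound is their count of the first row \cite[Theorem~2.3 and
Lemma~3.1]{BO}. Our contribution is to use coordinates in which this step is
visibly legal, and to sum over all steps at once. The coordinates are the
well-known symmetric form of the Littlewood--Richardson rule; see Zelevinsky
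\cite{Z} and van Leeuwen \cite{vL}. Letting one entry of such a chain run over an
interval is the device behind the Bender--Knuth involutions \cite{BK}. The
specialization at $(1,q)$ is also standard; see \cite[Lemma~3.1]{PP} and
\cite[Lemma~2.3]{LP}. A related reduction of Kronecker coefficients to faces of
polytopes is due to Vallejo and S\'anchez Salazar \cite{VS}.

Section~1 fixes notation and states the textbook facts that we use. Section~2
describes the intervals, and Section~3 deduces the rule. Section~4, which is not
needed for the proof, computes the error of the rule outside its range.

\section{Preliminaries and Notation}

Fix $n\geq 2$ and $\lambda,\nu\vdash n$. Partitions are padded with zeros to have
$n$ terms, and sequences are added termwise. We write $\ell(\lambda)$ for the
number of nonzero parts, $\lambda'$ for the conjugate, and $\lambda\cap\nu$ for
the intersection of the diagrams. For sequences $\beta$ and $\gamma$, the
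\emph{interlacing} relation $\beta\prec\gamma$ means
\[
\gamma_1\geq\beta_1\geq\gamma_2\geq\beta_2\geq\cdots\geq\gamma_n\geq\beta_n .
\]

A semistandard tableau (SSYT) has weakly increasing rows and strictly increasing
columns. The \emph{type} of a tableau or word lists the number of $1$'s, $2$'s,
and so on. The \emph{reverse reading word} runs through the rows from the top
down, each from right to left. A word is an \emph{$\alpha$-lattice permutation}
if $\alpha+\operatorname{type}(w)$ is weakly decreasing for each of its prefixes
$w$.

\begin{definition}
A \emph{lattice tableau} consists of a partition $\alpha\subseteq\lambda\cap\nu$
and an SSYT of shape $\lambda/\alpha$ and type $\nu-\alpha$ whose reverse reading
word is an $\alpha$-lattice permutation. We denote the set of lattice tableaux by
$\mathcal L$.
\end{definition}

We use two expansions from \cite[Chapter~I, Sections~7 and~5]{M}. If $x$ and $y$
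are sets of variables and $yx$ is the set of products $y_ix_j$, then
\begin{equation}\label{eq:expand}
s_\lambda(yx)=\sum_{\mu,\rho\vdash n}g_{\mu,\lambda,\rho}\,s_\mu(y)s_\rho(x),
\qquad
s_\lambda(y,x)=\sum_{\alpha\subseteq\lambda}s_\alpha(y)s_{\lambda/\alpha}(x).
\end{equation}

We also use the Littlewood--Richardson rule \cite[Chapter~I, Section~9]{M}: for a
skew shape $D$, the coefficient $[s_\nu]s_D$ counts the SSYT of shape $D$ and type
$\nu$ whose reverse reading word is a $\emptyset$-lattice permutation. Take for
$D$ a copy of $\alpha$ placed strictly above and to the right of $\lambda/\alpha$.
Then $s_D=s_\alpha s_{\lambda/\alpha}$, and row $i$ of that copy must be filled
with $i$'s. Hence
\begin{equation}\label{eq:LR}
[s_\nu]\,s_\alpha s_{\lambda/\alpha}
=\#\{T\in\mathcal L:\ T\text{ has inner shape }\alpha\}.
\end{equation}

\section{An Interval Theorem}

A filling with weakly increasing rows is determined by its inner shape $\alpha$
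and the matrix $M=(m_{ij})$, where $m_{ij}$ is the number of $j$'s in row $i$.
Adding the columns, or the rows, of $M$ to $\alpha$ one at a time gives sequences
$\lambda^{(j)}$ and $\nu^{(i)}$:
\[
\lambda^{(j)}_r=\alpha_r+m_{r1}+\cdots+m_{rj},\qquad
\nu^{(i)}_r=\alpha_r+m_{1r}+\cdots+m_{ir}.
\]

\begin{lemma}\label{L:chains}
Lattice tableaux correspond to the pairs $(\alpha,M)$, consisting of a sequence
and an $n\times n$ matrix of non-negative integers, for which
\[
\alpha=\lambda^{(0)}\prec\lambda^{(1)}\prec\cdots\prec\lambda^{(n)}=\lambda
\quad\text{and}\quad
\alpha=\nu^{(0)}\prec\nu^{(1)}\prec\cdots\prec\nu^{(n)}=\nu .
\]
\end{lemma}

\begin{proof}
The first chain is the usual description of an SSYT of shape $\lambda/\alpha$ by
horizontal strips, and $\nu^{(n)}=\nu$ fixes the type. In row $i$ all the
$(j+1)$'s are read before any $j$. So the lattice condition for $j$ and $j+1$
holds throughout that row exactly when $\nu^{(i)}_{j+1}\leq\nu^{(i-1)}_j$. These
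inequalities give the second chain.
\end{proof}

Call two lattice tableaux \emph{equivalent} if their pairs $(\alpha,M)$ differ
only in $\alpha_1$ and $m_{11}$. The number
$c=\alpha_1+m_{11}=\lambda_1-\sum_{j\geq2}m_{1j}$ is constant on each class.

\begin{theorem}\label{T:interval}
The members of a class are indexed by the integers $\alpha_1$ in the interval
\begin{equation}\label{eq:interval}
\alpha_2+\max\{m_{21},m_{12}\}\ \leq\ \alpha_1\ \leq\ c .
\end{equation}
Moreover, $\lambda_1\leq 2c$.
\end{theorem}

\begin{proof}
For $i,j\geq1$, the sequences $\lambda^{(j)}$ and $\nu^{(i)}$ depend on $\alpha_1$
and $m_{11}$ only through their sum $c$. So the only conditions of
Lemma~\ref{L:chains} that can be affected by varying $\alpha_1$, with
$m_{11}=c-\alpha_1$, are
$\lambda^{(1)}_1\geq\alpha_1\geq\lambda^{(1)}_2$ and
$\nu^{(1)}_1\geq\alpha_1\geq\nu^{(1)}_2$. Together they are \eqref{eq:interval}.
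Finally, $\alpha\prec\nu^{(1)}$ gives $m_{1j}\leq\alpha_{j-1}-\alpha_j$ for
$j\geq2$. Summing over $j$ yields $\lambda_1-c\leq\alpha_1\leq c$.
\end{proof}

\section{The rule for the Kronecker coefficient}

\begin{definition}[Ballantine and Orellana]
A lattice tableau is a \emph{Kronecker tableau} if $\alpha_1=\alpha_2$, or its
second row contains exactly $\alpha_1-\alpha_2$ ones, or its first row contains
exactly $\alpha_1-\alpha_2$ twos. We write $k^\lambda_{\alpha\nu}$ for the number
of Kronecker tableaux of shape $\lambda/\alpha$ and type $\nu-\alpha$.
\end{definition}

\begin{note}
By \eqref{eq:interval}, both $m_{21}$ and $m_{12}$ lie between $0$ and
$\alpha_1-\alpha_2$. The definition therefore says that
$\alpha_1=\alpha_2+\max\{m_{21},m_{12}\}$. Thus each class contains exactly one
Kronecker tableau, its left endpoint.
\end{note}

\begin{theorem}[{\cite[Theorem~3.2]{BO}}]\label{T:main}
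Let $p\geq1$, $n\geq2p$ and $\lambda,\nu\vdash n$.
\begin{itemize}
\item[(a)] If $\lambda_1\geq2p-1$, then
$\displaystyle g_{(n-p,p),\lambda,\nu}
=\sum_{\alpha\vdash p,\ \alpha\subseteq\lambda\cap\nu}k^{\lambda}_{\alpha\nu}$.
\item[(b)] If $\ell(\lambda)\geq2p-1$, then
$\displaystyle g_{(n-p,p),\lambda,\nu}
=\sum_{\alpha\vdash p,\ \alpha\subseteq\lambda'\cap\nu'}k^{\lambda'}_{\alpha\nu'}$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Both formulas in \eqref{eq:expand} compute $s_\lambda(qx,x)$, the first with
$y=(1,q)$ and the second with $y=qx$. We have
$s_{(n-r,r)}(1,q)=q^r+\cdots+q^{n-r}$, and $s_\mu(1,q)=0$ if $\ell(\mu)>2$.
Taking the coefficient of $s_\nu(x)$ and using \eqref{eq:LR}, we get
\[
\sum_{0\leq r\leq n/2}g_{(n-r,r),\lambda,\nu}\,(q^r+\cdots+q^{n-r})
=\sum_{T\in\mathcal L}q^{|\alpha|}.
\]
By Theorem~\ref{T:interval}, the class of a Kronecker tableau $(\alpha,M)$
contributes $q^{|\alpha|}+\cdots+q^{|\alpha|+m_{11}}$ to the right side.
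Multiplying by $1-q$ gives
\begin{equation}\label{eq:main}
\sum_{0\leq r\leq n/2}g_{(n-r,r),\lambda,\nu}\,\bigl(q^r-q^{n-r+1}\bigr)
=\sum_{T\text{ Kronecker}}\bigl(q^{|\alpha|}-q^{|\alpha|+m_{11}+1}\bigr).
\end{equation}
Every subtracted term has degree greater than $p$, because
\[
n-r+1>\frac n2\geq p
\qquad\text{and}\qquad
|\alpha|+m_{11}+1\geq c+1\geq\frac{\lambda_1}{2}+1>p .
\]
Comparing the coefficients of $q^p$ proves (a).

(b) Conjugating a partition multiplies its character by the sign character, so
$g_{\mu,\lambda,\nu}=g_{\mu,\lambda',\nu'}$. Apply (a) to $\lambda'$ and $\nu'$.
\end{proof}

\begin{example}
For $\lambda=(4,3)$ and $\nu=(3,2,2)$ there are four classes. Their Kronecker
tableaux and their contributions are shown below, with dots marking $\alpha$.
\[
\begin{array}{c@{\qquad\quad}c@{\qquad\quad}c@{\qquad\quad}c}
\begin{matrix}\bullet&\bullet&2&2\\ 1&3&3\end{matrix}&
\begin{matrix}\bullet&\bullet&2&3\\ \bullet&1&3\end{matrix}&
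\begin{matrix}\bullet&\bullet&1&2\\ \bullet&3&3\end{matrix}&
\begin{matrix}\bullet&\bullet&1&3\\ \bullet&\bullet&3\end{matrix}\\[14pt]
q^2&q^3&q^3+q^4&q^4+q^5
\end{array}
\]
The right side of \eqref{eq:main} is $q^2+q^3-q^5-q^6$, so
$g_{(5,2),\lambda,\nu}=g_{(4,3),\lambda,\nu}=1$. For $p=2$ this is the number of
Kronecker tableaux. For $p=3$ the hypothesis fails and there are two Kronecker
tableaux, a discrepancy noticed in \cite{BO}. It is caused by the first class,
which ends in degree $2$.
\end{example}

\section{Applications of the Identity}

Identity \eqref{eq:main} was derived with no assumption on $\lambda$. It therefore
refines the upper bound of \cite[Corollary~3.3]{BO} to an equality.

\begin{cor}\label{C:error}
Let $1\leq p\leq n/2$, and let $z$ be the number of lattice tableaux with
$|\alpha|=p-1$ and no $1$ in the first row. Then
\[
g_{(n-p,p),\lambda,\nu}
=\Bigl(\sum_{\alpha\vdash p,\ \alpha\subseteq\lambda\cap\nu}
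k^{\lambda}_{\alpha\nu}\Bigr)-z .
\]
\end{cor}

\begin{proof}
The subtracted terms of degree $p$ in \eqref{eq:main} come from the classes whose
right endpoint has $|\alpha|=p-1$. The right endpoints are the lattice tableaux
with $m_{11}=0$.
\end{proof}

\begin{note}
Transposing $M$ exchanges the two chains of Lemma~\ref{L:chains} and preserves
\eqref{eq:interval}. Hence $k^\lambda_{\alpha\nu}=k^\nu_{\alpha\lambda}$. Since
$g_{\mu,\lambda,\nu}=g_{\mu,\nu,\lambda}$, the formula in
Theorem~\ref{T:main}(a) also holds when $\nu_1\geq2p-1$.
\end{note}

\begin{prop}
Let $1\leq p\leq n/2$ and $\lambda\vdash n$. The formula in
Theorem~\ref{T:main}(a) holds for every $\nu\vdash n$ if and only if
$\lambda_1\geq2p-1$.
\end{prop}

\begin{proof}
One direction is Theorem~\ref{T:main}. Suppose that $\lambda_1\leq2p-2$, and
choose $\alpha\subseteq\lambda$ with $|\alpha|=p-1$ and
$\alpha_1=\min\{\lambda_1,p-1\}$. Either $\alpha_1=\lambda_1$ or $\alpha=(p-1)$,
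and in both cases $\lambda_1-\alpha_1\leq\alpha_1-\alpha_2$.

Fill each column of $\lambda/\alpha$ from the top with consecutive integers,
starting from $1$ in the first $\alpha_1$ columns and from $2$ in the others. This
is an SSYT with no $1$ in the first row. Apart from the $\lambda_1-\alpha_1$ twos
in the first row, every entry $j+1\geq2$ lies directly below a $j$, which is read
earlier. So the reverse reading word is an $\alpha$-lattice permutation. Taking
$\nu$ to be $\alpha$ plus the type of this tableau, we have $z>0$ in
Corollary~\ref{C:error}.
\end{proof}

\end{document}
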